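\documentclass[12pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\opint}{int}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of the continuation theorem\\ for infinite well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-\Delta u+(a_0+\la a)u=f(x,u)$ in $\R^N$, where
$a\ge0$ vanishes precisely on $\overline\Om$. Bartsch and Parnet showed that an
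isolated solution of the Dirichlet problem in $\Om$ with nontrivial critical
groups is a limit of solutions of this equation as $\la\to\infty$. We give a
short, self-contained proof of this theorem and of its abstract version. It
rests on one elementary retraction lemma and needs neither Gromoll-Meyer pairs
nor Conley index pairs. In a supplementary section we also recover their results
on branches of solutions, in the case of nontrivial index under weaker
hypotheses.
\end{abstract}

{\bf Keywords}: nonlinear Schr\"odinger equations, deep potential well,
singular limit, critical groups, continuation\\

{\bf AMS subject classification}: 35J20, 35J61, 35Q55, 58E05

\section{Introduction}\label{sec:intro}
A particle confined to a region $\Om\subset\R^N$ is often modelled by a
potential which is infinite outside $\Om$. One expects the states of this
idealized system to survive when the well is merely very deep. For standing
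waves of the nonlinear Schr\"odinger equation with potential $V_\la=a_0+\la a$
this means comparing
\begin{equation}\label{eq:S}
-\Delta u+V_\la(x)u=f(x,u)\ \text{ in }\R^N,\qquad
u(x)\to0\ \text{ as }|x|\to\infty,
\tag{$S_\la$}
\end{equation}
for large $\la$ with the Dirichlet problem
\begin{equation}\label{eq:limit}
-\Delta u+a_0(x)u=f(x,u),\qquad u\in H^1_0(\Om).
\tag{$S_\infty$}
\end{equation}
Bartsch and Parnet \cite{BP} proved that an isolated solution $u_\infty$ of
\eqref{eq:limit} survives whenever its critical groups are nontrivial. The
purpose of this note is to give a simpler proof.\\

The idea is as follows. Let $c$ be the energy of $u_\infty$. If \eqref{eq:S} has
no solution near $u_\infty$, then the nearby points of energy at most $c$ can be
pushed below the level $c$ using the energy of \eqref{eq:S}, and they stay below
$c$ when projected back to $H^1_0(\Om)$. For large $\la$ they hardly move. So
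every relative cycle of the sublevel set can be pushed off $u_\infty$ by an
arbitrarily small homotopy, and the critical groups vanish.\\

Section~\ref{sec:NLS} contains the results on \eqref{eq:S} and a discussion of
earlier work, and Section~\ref{sec:abstract} the abstract form of the main
theorem. The complete proof of both forms is in Section~\ref{sec:groups}.
Section~\ref{sec:branches} is a supplement on branches of solutions.

\section{NLS with a deep potential well}\label{sec:NLS}
We work under the hypotheses of \cite[Section~2]{BP}. Set $Q_R:=[-R,R]^N$ and
\[
\mu(\la,R):=\inf\left\{\int_{\R^N\setminus Q_R}(|\nabla\psi|^2+V_\la\psi^2):\
\psi\in H^1(\R^N\setminus Q_R),\ \int_{\R^N\setminus Q_R}\psi^2=1\right\}.
\]
\begin{itemize}
\item[$(V_1)$] $a_0\in L^\infty_{\rm loc}(\R^N)$ is essentially bounded below.
\item[$(V_2)$] $0\le a\in L^\infty_{\rm loc}(\R^N)$ and $a^{-1}(0)=\overline\Om$,
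 where $\Om\ne\emptyset$ is open, possibly unbounded, and has Lipschitz boundary.
\item[$(V_3)$] $\lim_{\la\to\infty}\liminf_{j\to\infty}\mu(\la,R_j)=\infty$ for
 some sequence $R_j\to\infty$.
\item[$(f_1)$] $f$ is a Carath\'eodory function with
 $|f(x,t)|\le C(|t|^{p-1}+|t|^{q-1})$, where $2<q<p<2^*=2N/(N-2)^+$.
\end{itemize}

With $b:=1-\essinf a_0$, let $E$ be the Hilbert space of all $u\in H^1(\R^N)$
such that
\[
\|u\|^2:=\int_{\R^N}\big(|\nabla u|^2+(b+a_0+a)u^2\big)<\infty .
\]
Let $E_\infty:=E\cap H^1_0(\Om)$; this is all of $H^1_0(\Om)$ if $a_0$ is bounded
on $\Om$. The solutions of \eqref{eq:limit} in $E_\infty$ are the critical points
of
\[
J_\infty:E_\infty\to\R,\qquad J_\infty(u)=\tfrac12\|u\|^2-K(u),\qquad
K(u):=\int_{\R^N}\big(\tfrac b2u^2+F(x,u)\big),
\]
where $F(x,u)=\int_0^uf(x,t)\,dt$. For a functional $\Phi$ we write
$\Phi^c=\{\Phi\le c\}$. The critical groups of an isolated critical point $u$ at
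the level $c$ are $C_*(\Phi,u)=H_*(\Phi^c,\Phi^c\setminus\{u\})$, where $H_*$ is
singular homology with arbitrary coefficients. The main theorem is
\cite[Theorem~2.1]{BP}:

\begin{Thm}\label{thm:main}
Assume $(V_1)$--$(V_3)$ and $(f_1)$. If $u_\infty\in E_\infty$ is an isolated
solution of \eqref{eq:limit} with $C_*(J_\infty,u_\infty)\ne0$, then \eqref{eq:S}
has a solution $u_\la\in E$ for every sufficiently large $\la$, such that
$u_\la\to u_\infty$ in $E$ as $\la\to\infty$.
\end{Thm}

Under stronger assumptions on $u_\infty$ the solutions form a branch. The index
of $u_\infty$ is the Leray-Schauder degree of $\nabla J_\infty$ on a small ball
around $u_\infty$ in $E_\infty$.

\begin{Thm}\label{thm:index}
Assume $(V_1)$--$(V_3)$ and $(f_1)$. If $u_\infty\in E_\infty$ is an isolated
solution of \eqref{eq:limit} with nonzero index, then there is a connected set
$\cS\subset\R\times E$ of solutions $(\la,u)$ of \eqref{eq:S} which projects onto
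an interval $[\La,\infty)$, and $u\to u_\infty$ as $\la\to\infty$ along $\cS$.
\end{Thm}

\begin{Thm}\label{thm:nondeg}
Assume $(V_1)$--$(V_3)$, $(f_1)$ and
\begin{itemize}
\item[$(f_1')$] $f_t$ exists, is a Carath\'eodory function, and
 $|f_t(x,t)|\le C(|t|^{p-2}+|t|^{q-2})$.
\end{itemize}
If $u_\infty\in E_\infty$ is a nondegenerate solution of \eqref{eq:limit}, then
there is a $C^1$-curve $[\La,\infty)\ni\la\mapsto u_\la\in E$ of solutions of
\eqref{eq:S} with $u_\la\to u_\infty$ as $\la\to\infty$.
\end{Thm}

In all three theorems $(V_3)$ may be replaced by condition $(V_5)$ of \cite{BP},
the compactness of $E\hookrightarrow L^2(\R^N)$. Theorem~\ref{thm:index} thus
contains Theorems~2.3 and~2.4 of \cite{BP}, which need $(V_5)$ and $(f_1')$,
respectively. Theorem~\ref{thm:nondeg} is \cite[Theorem~2.5]{BP}.\\

The study of \eqref{eq:S} goes back to \cite{BW,BPW}, and solutions with a
prescribed limit were found for a one-dimensional model in \cite{ST}. The proof
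of Theorem~\ref{thm:main} in \cite{BP} starts from two results of Morse theory
(see \cite{Chang}): there is a Gromoll-Meyer pair for $u_\infty$ whose faces are
uniformly transversal to the gradient, and its homology is
$C_*(J_\infty,u_\infty)$. This pair is thickened to an index pair for the finite
well by means of estimates on each face, and a pseudo-gradient field is then
adapted to all the faces. The proof below needs none of these steps. From
topology it uses only excision and homotopy invariance.

We take from \cite{BP} the abstract setting and the observation that weak
continuity can replace the Palais-Smale condition for finite $\la$. The
compactness property \eqref{eq:compact} comes from \cite{BPW,BP}; we include its
proof. Our Lemma~\ref{lem:retract} is a local, quantitative variant of the second
deformation lemma \cite{Chang,Cor}, with an estimate in the spirit of the
nonlinear error bounds of \cite{CM}. Comparing sublevel sets of nearby
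functionals is an idea of Marino and Prodi \cite{MP}; see also \cite{DL}, and
\cite{Chang,CH,GT} for the stability of critical groups under perturbations on a
fixed space. Points which can be avoided by arbitrarily small homotopies are
classical in topology, where they are called homotopically labile \cite{BJ}. The
simplification comes from combining this notion with the estimate in
Lemma~\ref{lem:retract}.

\section{Critical points and the singular limit}\label{sec:abstract}
Let $E$ be any real Hilbert space, $A\ge0$ a bounded self-adjoint operator on
$E$, and $P$ the orthogonal projection onto $E_\infty:=\ker A\ne\{0\}$. For
$1\le\la<\infty$ let $E_\la$ be the space $E$ with the scalar product
\[
\langle u,v\rangle_\la:=\langle u,v\rangle+(\la-1)\langle Au,v\rangle .
\]
For $\la=\infty$ we let $\langle\cdot,\cdot\rangle_\la$ be the restriction of
$\langle\cdot,\cdot\rangle$ to $E_\infty$. The norms of $E_\la$ and of its dual
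are both denoted by $\|\cdot\|_\la$. Clearly
\begin{equation}\label{eq:norms}
\|Pu\|\le\|u\|\le\|u\|_\la,\qquad \langle u,v\rangle_\la=\langle u,v\rangle
\qquad\text{for }u\in E_\la,\ v\in E_\infty .
\end{equation}
Given $K\in C^1(E,\R)$ with gradient $k:E\to E$, we consider
\[
J_\la:E_\la\to\R,\qquad J_\la(u):=\tfrac12\|u\|_\la^2-K(u),\qquad 1\le\la\le\infty .
\]
These functionals agree on $E_\infty$. Fix $u_\infty\in E_\infty$ and $r>0$, and
set
\[
B_\la:=\{u\in E_\la:\|u-u_\infty\|_\la\le r\}.
\]
The balls $B_\la$ are weakly compact and decrease with $\la$. We have
$PB_\la=B_\infty$, and $\bigcap_{\la<\infty}B_\la=B_\infty$ because
$\langle Au,u\rangle=\|A^{1/2}u\|^2$. Hence
\begin{equation}\label{eq:weak}
\la_n\to\infty,\quad B_{\la_n}\ni u_n\weakto u
\qquad\Longrightarrow\qquad u\in B_\infty .
\end{equation}
We assume:
\begin{itemize}
\item[$(J_1)$] $u_\infty$ is the only critical point of $J_\infty$ in $B_\infty$,
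 and $C_*(J_\infty,u_\infty)\ne0$.
\item[$(J_2)$] For some $\la_0<\infty$: if $B_{\la_0}\ni u_n\weakto u$, then
 $k(u_n)\weakto k(u)$.
\item[$(J_3)$] If $\la_n\to\infty$ and $B_{\la_n}\ni u_n\weakto u$, then
 $k(u_n)\to k(u)$.
\end{itemize}
Since $B_\infty\subset B_\la$, the value $\la_n=\infty$ may be allowed in $(J_3)$.

\begin{Thm}\label{thm:abstract}
If $(J_1)$--$(J_3)$ hold, then $J_\la$ has a critical point $u_\la\in B_\la$ for
every sufficiently large $\la$. For any choice of these points,
$\|u_\la-u_\infty\|_\la\to0$ as $\la\to\infty$.
\end{Thm}

This contains \cite[Theorem~3.1]{BP}, where $\la$ is shifted by $1$ and the
hypotheses are imposed on products of balls containing our $B_\la$.

\section{Nontrivial critical groups}\label{sec:groups}
We begin with a retraction onto a sublevel set, together with a bound on how far
it moves points.

\begin{Lem}\label{lem:retract}
Let $H$ be a Hilbert space, $\Phi\in C^1(H,\R)$, $d\in\R$, and let $B$ be the
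closed ball of radius $r$ around $u_0\in H$. Suppose that $\Phi$ has no critical
point in $B\setminus\Phi^d$, and that
\[
\sigma(\rho):=\inf\{\|\Phi'(u)\|:\rho\le\|u-u_0\|\le r\}>0
\qquad\text{for }0<\rho<r.
\]
Set $\Psi:=(\Phi-d)^+$ and
\[
\om(s):=\inf_{0<\rho<r}\Big(2\rho+\frac{2s}{\sigma(\rho)}\Big),\qquad
\cD:=\{u\in H:\|u-u_0\|+\om(\Psi(u))<r\}.
\]
Then there is a continuous map $\pi:\cD\to\Phi^d\cap\opint B$ with
\begin{equation}\label{eq:move}
\|\pi(u)-u\|\le\om(\Psi(u)).
\end{equation}
\end{Lem}

Note that $\om$ is nondecreasing and $\om(s)\to0=\om(0)$ as $s\to0$. Thus $\cD$
is a neighborhood of $\Phi^d\cap\opint B$, and $\pi$ is the identity on the
latter set.

\begin{proof}
On $U:=(\opint B)\setminus\Phi^d$ there is a locally Lipschitz vector field $\xi$
with
\[
\Phi'(u)\xi(u)\ge1,\qquad \|\Phi'(u)\|\,\|\xi(u)\|\le2 .
\]
Indeed, near $w\in U$ the constant vector
$\frac32\nabla\Phi(w)/\|\nabla\Phi(w)\|^2$ satisfies these two convex conditions,
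and a locally Lipschitz partition of unity gives $\xi$.

For $u\in\cD\cap U$ let $\eta(t)=\eta(t,u)$, $0\le t<\tau$, be the maximal
solution in $U$ of
\[
\dot\eta=-\Psi(\eta)\,\xi(\eta),\qquad \eta(0)=u .
\]
Then $y(t):=\Psi(\eta(t))>0$ satisfies
\[
-2y\le\dot y\le-y,\qquad \|\Phi'(\eta)\|\,\|\dot\eta\|\le2y\le-2\dot y .
\]
Fix $0\le s<t<\tau$ and $0<\rho<r$. Let $s'\le t'$ be the first and the last time
in $[s,t]$ at which $\|\eta-u_0\|\le\rho$; if there is no such time, put
$s'=t'=t$. Then $\|\eta(t')-\eta(s')\|\le2\rho$, and
$\|\dot\eta\|\le-2\dot y/\sigma(\rho)$ on $(s,s')\cup(t',t)$. Integrating and
taking the infimum over $\rho$ gives
\begin{equation}\label{eq:cauchy}
\|\eta(t)-\eta(s)\|\le\om\big(y(s)-y(t)\big).
\end{equation}
As $y$ is positive and decreasing, $\eta(t)$ has a limit $\pi(u)$ for $t\to\tau$.
This limit satisfies \eqref{eq:move}, so it lies in $\opint B$. If $\tau$ were
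finite, then $\Psi(\pi(u))\ge e^{-2\tau}\Psi(u)>0$, so $\pi(u)\in U$ and the
solution could be continued. Hence $\tau=\infty$. Now $y(t)\le e^{-t}\Psi(u)$ and
\eqref{eq:cauchy} give
\[
\pi(u)\in\Phi^d,\qquad \|\pi(u)-\eta(t,u)\|\le\om\big(e^{-t}\Psi(u)\big).
\]
So $\pi$ is continuous on $\cD\cap U$, as a locally uniform limit of the
continuous maps $\eta(t,\cdot)$. On $\cD\setminus U$, where $\Psi=0$, we set
$\pi(u):=u$. Continuity at these points follows from \eqref{eq:move}.
\end{proof}

\begin{Lem}\label{lem:limit}
Assume $(J_1)$ and $(J_3)$. Let $\la_n\to\infty$, where $\la_n=\infty$ is
allowed, and let $u_n\in B_{\la_n}$. Then:
\begin{itemize}
\item[\rm a)] $K(u_n)-K(Pu_n)\to0$.
\item[\rm b)] If $\|J_{\la_n}'(u_n)\|_{\la_n}\to0$, then
 $\|u_n-u_\infty\|_{\la_n}\to0$.
\end{itemize}
\end{Lem}

\begin{proof}
It suffices to argue along a subsequence, so by \eqref{eq:weak} we may assume
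$u_n\weakto u\in B_\infty$. Then also $Pu_n\weakto u$.

a) The difference equals $\langle k(w_n),u_n-Pu_n\rangle$ for some
$w_n\in B_{\la_n}$ on the segment from $Pu_n$ to $u_n$. It tends to $0$ because
$k(w_n)\to k(u)$ by $(J_3)$.

b) For $v\in E_\infty$ we have
$J_{\la_n}'(u_n)v=\langle u_n-k(u_n),v\rangle\to J_\infty'(u)v$. Thus $u$ is
critical for $J_\infty$, that is, $u=u_\infty$. By \eqref{eq:norms} and $(J_3)$,
\[
\|u_n-u\|_{\la_n}^2
=J_{\la_n}'(u_n)(u_n-u)+\langle k(u_n)-u,u_n-u\rangle\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
The convergence follows from Lemma~\ref{lem:limit}\,b). The same lemma shows that
the numbers
$\sigma_\la(\rho):=\inf\{\|J_\la'(u)\|_\la:\rho\le\|u-u_\infty\|_\la\le r\}$
satisfy
\begin{equation}\label{eq:sigma}
\sigma_\infty(\rho)>0,\qquad\liminf_{\la\to\infty}\sigma_\la(\rho)>0
\qquad\text{for }0<\rho<r .
\end{equation}
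Suppose that $J_{\la_n}$ has no critical point in $B_{\la_n}$ for some sequence
$\la_0\le\la_n\to\infty$. We shall show that $C_*(J_\infty,u_\infty)=0$. Set
\[
c:=J_\infty(u_\infty),\qquad Z:=\{u\in J_\infty^c:\|u-u_\infty\|\le r/2\}.
\]

{\sc Step 1.} {\em For large $n$ there are continuous maps $\varphi_n:Z\to
E_\infty$ with $J_\infty\circ\varphi_n<c$, and $\varphi_n\to\id$ uniformly.}

By Lemma~\ref{lem:limit}\,a) and \eqref{eq:norms} there are numbers
$0<\eps_n\to0$ such that, for large $n$,
\begin{equation}\label{eq:project}
J_\infty(Pu)<J_{\la_n}(u)+\eps_n\qquad\text{for all }u\in B_{\la_n}.
\end{equation}
For fixed $n$ we have $\inf_{B_{\la_n}}\|J_{\la_n}'\|_{\la_n}>0$, since otherwise
a weak limit of a minimizing sequence would be a critical point, by $(J_2)$. So
Lemma~\ref{lem:retract} applies to $J_{\la_n}$ on $B_{\la_n}\subset E_{\la_n}$
with $d=c-\eps_n$, and provides $\om_n$, $\cD_n$ and $\pi_n$. By
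\eqref{eq:sigma}, $\limsup_n\om_n(\eps_n)\le2\rho$ for every $\rho$, that is,
$\om_n(\eps_n)\to0$. Since $J_{\la_n}\le c$ on $Z$, it follows that
$Z\subset\cD_n$ for large $n$. Put $\varphi_n:=P\circ\pi_n|_Z$. Then
$J_\infty\circ\varphi_n<c$ by \eqref{eq:project}, and
\[
\|\varphi_n(u)-u\|\le\|\pi_n(u)-u\|_{\la_n}\le\om_n(\eps_n)
\qquad\text{for }u\in Z.
\]

{\sc Step 2.} {\em Every class in $C_*(J_\infty,u_\infty)$ is zero.}

By excision, the class is represented by a singular chain $z$ in $Z$ with
boundary in $Z\setminus\{u_\infty\}$. Let $M$ and $M_0$ be the supports of $z$
and $\partial z$. They are compact, and $u_\infty\notin M_0$. By
\eqref{eq:sigma}, Lemma~\ref{lem:retract} also applies to $J_\infty$ with $d=c$.
It gives a continuous map $\pi$ from a neighborhood of $Z$ in $E_\infty$ into
$J_\infty^c$ which fixes the points of $J_\infty^c$ in its domain. As $M$ is
compact, the homotopies
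\[
h_n:[0,1]\times M\to J_\infty^c,\qquad
h_n(t,u):=\pi\big((1-t)u+t\varphi_n(u)\big),
\]
are defined for large $n$, and $h_n(t,u)\to u$ uniformly. In particular
$u_\infty\notin h_n([0,1]\times M_0)$ for large $n$. So the inclusion
\[
(M,M_0)\hookrightarrow(J_\infty^c,J_\infty^c\setminus\{u_\infty\})
\]
is homotopic, as a map of pairs, to $h_n(1,\cdot)=\varphi_n|_M$. This map sends
all of $M$ into $J_\infty^c\setminus\{u_\infty\}$, hence $[z]=0$.

Thus $C_*(J_\infty,u_\infty)=0$, contrary to $(J_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ and $K$ from Section~\ref{sec:NLS} and define $A$ by
$\langle Au,v\rangle=\int auv$, so that
$J_\la(u)=\frac12\int(|\nabla u|^2+V_\la u^2)-\int F(x,u)$. As $\partial\Om$ is
Lipschitz, it is a null set, and $H^1_0(\Om)$ consists of the functions in
$H^1(\R^N)$ which vanish a.e.\ outside $\Om$ \cite[Theorem~5.29]{AF}. Hence
$\ker A=E\cap H^1_0(\Om)$, and $(J_1)$ holds for small $r$.

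The space $E$ embeds into $X:=L^2(\R^N)\cap L^p(\R^N)$. We split
$g(x,t):=bt+f(x,t)$ into $g_1:=g/(1+|t|^{p-2})$ and $g_2:=g-g_1$. By $(f_1)$,
\begin{equation}\label{eq:growth}
|g_1(x,t)|\le C|t|,\qquad |g_2(x,t)|\le C|t|^{p-1}.
\end{equation}
The superposition operators $g_1:L^2\to L^2$ and $g_2:L^p\to L^{p'}$, and with
them $g:X\to X^*$, are therefore continuous and bounded on bounded sets. So $K$
is $C^1$, with $\langle k(u),v\rangle=\int g(x,u)v$. If $u_n\weakto u$ in $E$,
then every subsequence has a further subsequence converging to $u$ a.e. Since
bounded, a.e.\ convergent sequences in $L^2$ or $L^{p'}$ converge weakly, we get
$g(u_n)\weakto g(u)$ in $X^*$. This proves $(J_2)$.

Next we claim that
\begin{equation}\label{eq:compact}
\la_n\to\infty,\quad \|w_n\|_{\la_n}\le C,\quad w_n\weakto0\text{ in }E
\qquad\Longrightarrow\qquad w_n\to0\text{ in }X.
\end{equation}
Given $m>|b|$, choose $\la\ge1$ and $R$ with $\mu(\la,R)\ge m$. As soon as
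$\la_n\ge\la$,
\[
(m+b)\int_{\R^N\setminus Q_R}w_n^2\le\|w_n\|_\la^2\le C^2,
\]
while $w_n\to0$ in $L^2(Q_R)$ by Rellich's theorem. As $m$ is arbitrary,
$w_n\to0$ in $L^2(\R^N)$. (This is the only use of $(V_3)$, and under $(V_5)$ the
conclusion is immediate.) Interpolation with the $H^1$-bound gives $w_n\to0$ in
$L^p(\R^N)$, proving \eqref{eq:compact}. In the situation of $(J_3)$ we have
$\|u_n-u\|_{\la_n}\le2r$ by \eqref{eq:weak}. Hence $u_n\to u$ in $X$, and
$k(u_n)\to k(u)$.

Theorem~\ref{thm:abstract} now yields weak solutions $u_\la\to u_\infty$. They
decay at infinity for the usual reason. By Kato's inequality, any weak solution
$u\in E$ satisfies $-\Delta|u|\le C(1+|u|^{p-2})|u|$. The coefficient is
uniformly bounded in $L^s$ on unit balls, with $s=p/(p-2)>N/2$. The local bound
for such subsolutions \cite[Theorem~4.1]{HL} gives
$\sup_{|x-y|<1/2}u(x)^2\le C\int_{|x-y|<1}u^2\to0$ as $|y|\to\infty$.
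\end{proof}

\section{Nontrivial index and the nondegenerate case}\label{sec:branches}
We keep the notation of the last proof and write \eqref{eq:S} as a fixed point
equation in which $\la=\infty$ is an ordinary parameter value. For $\la$ in the
compact interval $[1,\infty]$ define $G_\la:X^*\to E_\la\subset E$ by
$\langle G_\la\phi,v\rangle_\la=\phi(v)$ for all $v\in E_\la$. The solutions of
\eqref{eq:S}, including the case $\la=\infty$, are the fixed points in $E$ of
\[
T(\la,u):=G_\la\, g(u).
\]

\begin{Lem}\label{lem:G}
$G_\infty$ is compact. The map $\la\mapsto G_\la\in{\mathcal L}(X^*,E)$ is norm
continuous on $[1,\infty]$ and smooth on $[1,\infty)$.
\end{Lem}

\begin{proof}
$G_\infty$ is the adjoint of the embedding $E_\infty\hookrightarrow X$, which is
compact by \eqref{eq:compact}. For finite $\la$ we have
$G_\la=(\id+(\la-1)A)^{-1}G_1$. Finally, let $\la_n\to\infty$,
$\|\phi_n\|_{X^*}\le1$ and $w_n:=(G_{\la_n}-G_\infty)\phi_n$. By
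\eqref{eq:norms}, $w_n\perp E_\infty$ and
\[
\|w_n\|_{\la_n}^2=\phi_n(w_n)\le\|w_n\|_X\le C\|w_n\|_{\la_n}.
\]
So $\|w_n\|_{\la_n}$ is bounded and $\langle Aw_n,w_n\rangle\to0$. Every weak
cluster point of $(w_n)$ thus lies in $E_\infty\cap E_\infty^\perp=\{0\}$. Now
\eqref{eq:compact} gives $\|w_n\|^2\le\|w_n\|_X\to0$.
\end{proof}

We shall use three classical facts about continua, that is, compact connected
metric spaces.
\begin{itemize}
\item[(i)] Let $I$ be a compact interval, $B\subset E$ a closed ball, and
 $S:I\times B\to E$ continuous with relatively compact range. If $S(\la,u)\ne u$
 on $I\times\partial B$, and $\deg(\id-S(\la,\cdot),B,0)\ne0$ at an endpoint of
 $I$, then $\{(\la,u):S(\la,u)=u\}$ contains a continuum projecting onto $I$
 \cite[Theorem~14.C]{Z}.
\item[(ii)] The subcontinua of a compact metric space form a compact space in the
 Hausdorff metric \cite[Chapter~IV]{N}.
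\item[(iii)] If $\cC$ is a continuum and $x\in\cC$, then every component of
 $\cC\setminus\{x\}$ has $x$ in its closure \cite[Chapter~V]{N}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $B\subset E$ be a closed ball around $u_\infty$ containing no other solution
of \eqref{eq:limit}. There is a constant $L$ such that $B\ni u_n\weakto u$
implies
\begin{equation}\label{eq:L}
\limsup_n\|g(u_n)-g(u)\|_{X^*}\le L\limsup_n\|u_n-u\|.
\end{equation}
To see this we may assume that $w_n:=u_n-u\to0$ a.e., and we use
\eqref{eq:growth}. On $\{|w_n|\le|u|\}$ the differences $g_i(u_n)-g_i(u)$ tend to
$0$ in $L^2$ and $L^{p'}$, respectively, by dominated convergence. Elsewhere they
are bounded by $C|w_n|$ and $C|w_n|^{p-1}$. As $B$ is bounded and $p>2$,
\eqref{eq:L} follows.

The map $T(\infty,\cdot)$ is compact on $B$ and has values in $E_\infty$. Hence
$\delta:=\inf_{\partial B}\|u-T(\infty,u)\|>0$, and by the reduction property of
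the degree, $\deg(\id-T(\infty,\cdot),B,0)$ is the index of $u_\infty$. Choose
$\La<\infty$ such that
\[
\|G_\la-G_\infty\|\,\sup_B\|g\|_{X^*}<\delta,\qquad
L\|G_\la-G_\infty\|\le\tfrac12\qquad\text{for }\la\ge\La .
\]
Let $\Pi_m$ be orthogonal projections of finite rank on the separable space $E$
which converge strongly to $\id$. By (i), the fixed point set of
\[
T_m(\la,u):=G_\infty\, g(u)+\Pi_m(G_\la-G_\infty)g(u)
\]
contains a continuum $\cC_m\subset[\La,\infty]\times B$ projecting onto
$[\La,\infty]$.

Consider points $(\la_n,u_n)\in\cC_{m_n}$ with $m_n\to\infty$. Along a
subsequence, $\la_n\to\la\in[\La,\infty]$, $u_n\weakto u$ and
$\|u_n-u\|\to\ell$. Then $T_{m_n}(\la_n,u)\to T(\la,u)$ and
$G_\infty\, g(u_n)\to G_\infty\, g(u)$, so \eqref{eq:L} gives
\[
\begin{aligned}
\ell^2+\|u-T(\la,u)\|^2&=\lim_n\|u_n-T(\la,u)\|^2\\
&=\lim_n\|T_{m_n}(\la_n,u_n)-T_{m_n}(\la_n,u)\|^2\le\ell^2/4 .
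\end{aligned}
\]
Thus $u_n\to u=T(\la,u)$. It follows that $\bigcup_m\cC_m$ is relatively compact,
and by (ii) a subsequence of $(\cC_m)$ converges to a continuum $\cC$ of fixed
points of $T$ projecting onto $[\La,\infty]$. The only point of $\cC$ with
$\la=\infty$ is $(\infty,u_\infty)$. Let $\cS$ be a component of
$\cC\setminus\{(\infty,u_\infty)\}$ containing a point with $\la=\La$. By (iii)
it projects onto $[\La,\infty)$. Since $\cC$ is compact, $u\to u_\infty$ as
$\la\to\infty$ along $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
By $(f_1')$ the map $g:X\to X^*$ is $C^1$. So $T$ and $D_uT$ are continuous on
$[1,\infty]\times E$ by Lemma~\ref{lem:G}. The operator
$\id-D_uT(\infty,u_\infty)$ is a compact perturbation of the identity. Its kernel
lies in $E_\infty$ and equals $\ker J_\infty''(u_\infty)=\{0\}$, so it is
invertible. The implicit function theorem yields a continuous curve
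$[\La,\infty]\ni\la\mapsto u_\la$ of fixed points which ends at $u_\infty$ and
along which $\id-D_uT$ is invertible. The curve is $C^1$ for $\la<\infty$ because
$T$ is $C^1$ there.
\end{proof}

\end{document}
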